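\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}

\title{Quantum query complexity of coset identification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In coset identification one queries a unitary representation of a finite group $G$ at an unknown element, and must name the coset of a subgroup $H$ containing that element. Copeland and Pommersheim expressed the best success probability of a $t$-query algorithm in terms of representations induced from $H$, and showed that parallel queries achieve it. We give a one-page proof of this theorem in full generality. The amplitudes of a $t$-query algorithm, viewed as functions on $G$, lie in an ideal of the group algebra. The optimal success probability is the largest share of its squared norm that a vector in this ideal can place on one coset, and Schur's lemma and one trace compute that share. The proof treats adaptive algorithms directly, and it neither symmetrizes nor dilates their measurements.
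\end{abstract}

\section{Introduction}

A quantum learner is handed an unknown unitary operator, may apply it a limited number of times, and must then report some property of it. When the possible operators form a group, representation theory can determine exactly how well the learner can do.

The problem considered here is {\it coset identification}. A finite group $G$, a subgroup $H$ and a unitary representation $\pi: G\to U(V)$ are known in advance. The learner has oracle access to $\pi(a)$ for a uniformly random $a\in G$ and has to output $aH$. Special cases include polynomial interpolation, group summation and learning a permutation or its sign. The main theorem of Copeland and Pommersheim \cite[Theorem 5.1 and Corollary 5.8]{CP} gives the optimal success probability for every $G$, $H$, $\pi$ and every number $t$ of queries. It extends results of Zhandry \cite{Zha} for abelian $G$ and of Bucicovschi, Copeland, Meyer and Pommersheim \cite{BCMP} for trivial $H$ and one query. It has since been applied to matrix-vector queries \cite{CHL} and to signed permutations \cite{Bae}.

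The proof in \cite{CP} is a chain of reductions. An adaptive algorithm is made parallel by means of a controlled multiplication gate. Its measurement is averaged over $G$ and then dilated to a projective measurement in a way that respects the group action. The enlarged space is recognized as an induced representation and split into pieces, and the pieces are estimated from above and below by two separate arguments.

We prove the same theorem without these reductions. Let $J$ be the ideal of $\C G$ formed by the irreducible representations that occur in $V^{\otimes t}$, and ask how strongly a unit vector of $J$ can be concentrated on one coset of $H$. The answer is an eigenvalue of a central element of $\C H$, and it equals the quantity in the theorem. The most concentrated vector is an optimal input state. Conversely, the amplitude of any measurement outcome of any $t$-query algorithm, as a function of $a$, gives a vector of $J$. No outcome can therefore point to a coset with greater confidence.

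The theorem belongs to Copeland and Pommersheim, and our contribution is the proof. Its upper bound follows the pattern of an argument of Farhi, Goldstone, Gutmann and Sipser \cite{FGGS}, based on the polynomial method \cite{BBCMW}, with cosets in place of points.

Section \ref{sec:2} sets up the query model and the notation. Section \ref{sec:3} states and proves the theorem. Section \ref{sec:4} gives examples and some by-products of the argument, and Section \ref{sec:5} compares it with earlier proofs. The only outside results we use are basic facts from Chapter 2 of Serre's book \cite{Serre}, which are listed in Section \ref{sec:reps}.

\section{Quantum learning from group oracles}\label{sec:2}

All vector spaces are complex and finite dimensional, all representations are unitary, and $V\neq 0$. Inner products are linear in the second argument. We write $X=G/H$ for the set of left cosets.

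\subsection{Adaptive and nonadaptive algorithms}

We use the model of \cite[Section 2.1]{CP}. A {\it $t$-query algorithm} is specified by a workspace $\C^N$, a unit vector $\psi\in V\otimes\C^N$, unitaries $U_1,\dots,U_t$ on this space, and a POVM $\{E_x\}_{x\in X}$. When the hidden element is $a$, it prepares
\begin{equation}\label{eq:state}
\psi_a=U_t(\pi(a)\otimes I)\cdots U_1(\pi(a)\otimes I)\,\psi
\end{equation}
and outputs $x$ with probability $P(x\mid a)=\langle\psi_a|E_x|\psi_a\rangle$. Its success probability is
$$
P_{\rm succ}=\frac1{|G|}\sum_{x\in X}\sum_{a\in x}P(x\mid a).
$$
A {\it nonadaptive} algorithm applies $\pi(a)^{\otimes t}\otimes I$ to a unit vector of $V^{\otimes t}\otimes\C^N$ and then measures. This is a special case of \eqref{eq:state}, because the $t$ copies of $V$ can be swapped into the query register one after another.

\subsection{Representations and the group algebra}\label{sec:reps}

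For representations $A$ and $W$ of $G$, let $I(W)$ be the set of irreducible characters occurring in $W$. Let $A_W$ be the sum of the isotypic components of $A$ whose characters lie in $I(W)$. We write $\Irr(H)$ for the set of irreducible representations of $H$ up to isomorphism. The representation of $G$ induced from $Y\in\Irr(H)$ is
$$
Y^{\uparrow}=\C G\otimes_{\C H}Y=\bigoplus_s s\otimes Y,
$$
where $s$ runs over representatives of the left cosets of $H$.

We need three standard facts \cite[Sections 2.2, 2.4 and 2.6]{Serre}.
\begin{enumerate}
\item (Schur's lemma.) An operator commuting with an irreducible representation is a scalar.
\item The regular representation of a finite group contains every irreducible representation.
\item The central element
$$
z=\frac1{|G|}\sum_{g\in G}\ \sum_{\chi\in I(W)}\chi(e)\,\chi(g^{-1})\,g\ \in\ \C G
$$
acts on every representation $A$ as the orthogonal projection onto $A_W$.
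\end{enumerate}

From now on $W=V^{\otimes t}$. We give $\C G$ the inner product for which $G$ is an orthonormal basis, and let $G$ act by left multiplication. Let $Z$ denote multiplication by $z$ on $\C G$. This is the orthogonal projection onto the nonzero ideal
$$
J=(\C G)_W .
$$
For a coset $x$, let $Q_x$ be the orthogonal projection of $\C G$ onto the span of the elements of $x$, and put $Q=Q_H$. Since left multiplication permutes the cosets,
\begin{equation}\label{eq:shift}
\|Q_{aH}\,au\|=\|Qu\|\qquad(a\in G,\ u\in\C G).
\end{equation}

\section{Query complexity of coset identification}\label{sec:3}

\begin{thm}[Copeland and Pommersheim]\label{main}
The largest success probability of a $t$-query algorithm for coset identification is
$$
p=\max_{Y\in\Irr(H)}\frac{\dim\,(Y^{\uparrow})_{V^{\otimes t}}}{\dim Y^{\uparrow}} .
$$
Moreover, some nonadaptive $t$-query algorithm succeeds with probability $p$ for every hidden element.
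\end{thm}

We first give another description of $p$, and then deduce both bounds from it.

\subsection{Concentration on a coset}

\begin{prop}\label{conc}
For every coset $x$, the maximum of $\|Q_xu\|^2$ over unit vectors $u\in J$ is $p$.
\end{prop}

\begin{proof}
As $J$ is $G$-invariant, \eqref{eq:shift} lets us assume $x=H$. The maximum is then $\|QZ\|^2=\|QZQ\|$, the largest eigenvalue of the positive semidefinite operator $QZQ$.

Write $z=c+r$, with $c$ supported on $H$ and $r$ supported outside $H$. For $v\in\C H$ the product $rv$ is supported outside $H$, so $QZQv=cv$. On the orthogonal complement of $\C H$ the operator $QZQ$ is zero. The coefficients of $z$ are invariant under conjugation, so $c$ is central in $\C H$ and acts on each $Y\in\Irr(H)$ as a scalar $\lambda_Y$. Every $Y$ occurs in $\C H$, and therefore $\|QZQ\|=\max_Y\lambda_Y$.

To find $\lambda_Y$, let $z$ act on $Y^{\uparrow}=\bigoplus_s s\otimes Y$. Since $z$ is central,
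$$
z(s\otimes y)=sz\otimes y=\lambda_Y\,(s\otimes y)+sr\otimes y .
$$
The last term has no component in $s\otimes Y$, because $sr$ is supported outside $sH$. So the trace of $z$ on $Y^{\uparrow}$ is $\lambda_Y\dim Y^{\uparrow}$. This trace also equals $\dim (Y^{\uparrow})_W$, because $z$ is the projection onto $(Y^{\uparrow})_W$. Hence $\lambda_Y=\dim (Y^{\uparrow})_W/\dim Y^{\uparrow}$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}, lower bound]
The representation $J$ is an orthogonal sum of some number $N$ of irreducibles, each of which occurs in $W$. Embed the $k$th summand $G$-equivariantly in $W\otimes|k\rangle$. By Schur's lemma each embedding is a multiple of an isometry, so after rescaling we may regard $J$ as a subrepresentation of $W\otimes\C^N$ with the same inner product.

The operators $ZQ_xZ$ form a POVM on $J$. Extend it to $W\otimes\C^N$ by assigning the orthogonal complement of $J$ to any one outcome. As input take a unit vector $u\in J$ with $\|Qu\|^2=p$, which exists by Proposition \ref{conc}. The $t$ parallel queries turn $u$ into $au\in J$, and by \eqref{eq:shift} the outcome $aH$ has probability
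\[
\langle au|ZQ_{aH}Z|au\rangle=\|Q_{aH}\,au\|^2=\|Qu\|^2=p. \qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{amp}
Let $\psi_a$ be the final states \eqref{eq:state} of a $t$-query algorithm. Then $\sum_{a\in G}\langle\psi_a|\phi\rangle\,a\in J$ for every vector $\phi\in V\otimes\C^N$.
\end{lem}

\begin{proof}
By \eqref{eq:state}, $\langle\phi|\psi_a\rangle$ is a homogeneous polynomial of degree $t$ in the entries of $\pi(a)$, with coefficients independent of $a$. A product of $t$ such entries is an entry of $\pi(a)^{\otimes t}$. Taking complex conjugates, we see that our vector is a linear combination of vectors
$$
T_w(v)=\sum_{a\in G}\langle aw|v\rangle\,a\qquad(v,w\in W).
$$
The linear map $T_w:W\to\C G$ satisfies $T_w(gv)=\sum_a\langle g^{-1}aw|v\rangle\,a=g\,T_w(v)$. Since $z$ is the identity on $W$, it follows that $zT_w(v)=T_w(zv)=T_w(v)$. Thus $T_w(v)\in J$.
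\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, upper bound]
Take any $t$-query algorithm and write each positive semidefinite operator $E_x$ as $\sum_k|\phi_{x,k}\rangle\langle\phi_{x,k}|$. Then $P(x\mid a)=\sum_k|\langle\psi_a|\phi_{x,k}\rangle|^2$. The vectors $u_{x,k}=\sum_a\langle\psi_a|\phi_{x,k}\rangle\,a$ lie in $J$ by Lemma \ref{amp}, so Proposition \ref{conc} gives
\begin{equation}\label{eq:conf}
\sum_{a\in x}P(x\mid a)=\sum_k\|Q_xu_{x,k}\|^2\ \le\ p\sum_k\|u_{x,k}\|^2=p\sum_{a\in G}P(x\mid a).
\end{equation}
Now sum over $x$. The left side becomes $|G|\,P_{\rm succ}$ and the right side becomes $p\,|G|$.
\end{proof}

\subsection{Query complexity}

Theorem \ref{main} is now proved. The description of query complexity in \cite[Theorem 5.9]{CP} can be read off from it.

\begin{cor}
Coset identification can be solved without error using $t$ queries if and only if $I(Y^{\uparrow})\subseteq I(V^{\otimes t})$ for some $Y\in\Irr(H)$. It can be solved with probability at least $2/3$ if and only if $\dim (Y^{\uparrow})_{V^{\otimes t}}\ge\frac23\dim Y^{\uparrow}$ for some $Y\in \Irr(H)$. In both cases nonadaptive queries are enough.
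\end{cor}

\section{Examples and by-products}\label{sec:4}

Nothing in this section is needed for the proof of Theorem \ref{main}.

\subsection{Computing the success probability}

The proof of Proposition \ref{conc} gives a recipe: delete from $z$ all terms outside $H$, and take the largest eigenvalue of what remains. It also gives the input state. If $v\in\C H$ is a unit vector with $cv=pv$, then $\|zv\|^2=p$ and $Qzv=pv$, so $u=zv/\sqrt p$ is optimal.

For $H=\{e\}$ only the coefficient of $e$ remains, and $p=\frac1{|G|}\sum_{\chi\in I(W)}\chi(e)^2$. This is \cite[Theorem 4.2]{CP}.

For a nonabelian example with nontrivial $H$, let $G=S_4$ act on $\C^4$ by permutations, let $H=\{e,h_1,h_2,h_3\}$ be the normal Klein subgroup, and let $t=1$. A permutation with $m$ fixed points has coefficient $(3m-2)/24$ in $z$. Thus
$$
c=\tfrac1{24}\bigl(10e-2h_1-2h_2-2h_3\bigr).
$$
This element acts as $1/6$ in the trivial representation of $H$ and as $1/2$ in the other three. Hence $p=1/2$, in agreement with \cite[Section 6.1]{CP}.

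\subsection{Simulation by parallel queries}

Every algorithm, optimal or not, has a nonadaptive counterpart with exactly the same success probability \cite[Theorem 2.1]{CP}. To recover this, take the vectors $u_{x,k}$ from the upper bound and choose $s_x\in x$ for each coset. Since $\sum_{x,k}\|u_{x,k}\|^2=|G|$, the vector
$$
\frac1{\sqrt{|G|}}\sum_{x,k}s_x^{-1}u_{x,k}\otimes|x,k\rangle
$$
has norm one. Use it as the input of the algorithm in the lower bound, treating the label $|x,k\rangle$ as extra workspace. The success probability is $\frac1{|G|}\sum_{x,k}\|Qs_x^{-1}u_{x,k}\|^2$, which equals $P_{\rm succ}$ by \eqref{eq:shift} and the first equality in \eqref{eq:conf}.

\subsection{Postselection and inverse queries}

Inequality \eqref{eq:conf} holds for each outcome separately, and its proof does not use $\sum_xE_x=I$. Suppose an algorithm may decline to answer, and answers with some positive probability. Then, conditioned on answering, it is still correct with probability at most $p$.

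Suppose next that the matrices $\pi(a)$ are real, as they are for permutation oracles. Then $\pi(a)^{-1}$ is the transpose of $\pi(a)$, so the proof of Lemma \ref{amp} is unchanged when some of the queries are made to $\pi(a)^{-1}$. For such oracles Theorem \ref{main} therefore also holds in the model with inverse queries, which \cite{CP} mentions but does not treat.

\section{Relation to previous proofs}\label{sec:5}

The closest work is \cite{CP}. Its proof of the $t$-query formula runs through eleven lemmas and two propositions (2.2--2.4, 3.1--3.4 and 5.2--5.7), whose role is taken here by Proposition \ref{conc} and Lemma \ref{amp}. Two ingredients are retained. One is the evaluation of a trace coset by coset, which appears in Propositions 5.2 and 5.7 of \cite{CP} and corresponds to our computation of $\lambda_Y$. The other is the use of workspace to raise multiplicities, as in Lemma 2.4 of \cite{CP}. The saving comes from working in $\C G$ throughout. There a single eigenvalue gives both bounds, and the upper bound applies to an arbitrary algorithm as it stands.

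Lemma \ref{amp} is the polynomial method of Beals, Buhrman, Cleve, Mosca and de Wolf \cite{BBCMW}, stated for a group; see \cite{SY} for the method with general unitary oracles. Farhi, Goldstone, Gutmann and Sipser \cite{FGGS} bounded the number of Boolean functions that can be distinguished with $t$ queries by limiting the weight that a low degree polynomial can put on one point. The related rank method of Boneh and Zhandry \cite{BZ} counts the dimension spanned by the final states. Zhandry \cite{Zha} points out that this count is often too weak when only a coset is sought. For abelian groups he overcomes this by reducing the discrimination of mixed states to that of certain pure states. Proposition \ref{conc} measures the weight on a whole coset, so no such reduction is required.

Maximizing $\|Qu\|$ over the image of $Z$ by diagonalizing $QZQ$ is the concentration problem of Slepian and Pollak \cite{SP}. The norm of such a product of projections is also the basic quantity in the uncertainty principles of Donoho and Stark \cite{DS} and, for nonabelian groups, of Alagic and Russell \cite{AR}. In the language of state discrimination, \eqref{eq:conf} bounds the maximum confidence of an outcome \cite{CABGJ}.

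Finally, the optimality of parallel queries for group covariant estimation was shown by Chiribella, D'Ariano and Perinotti \cite{CDP} using the formalism of testers. It was extended to strategies with indefinite causal order by Bavaresco, Murao and Quintino \cite{BMQ} and by Hayashi \cite{Hay}. These results can take the place of the parallelization step of \cite{CP}, but they leave the optimum for a subgroup $H$ still to be computed. In the proof above, parallel optimality needs no separate argument: it follows because the two bounds meet.

\begin{thebibliography}{99}

\bibitem{AR} G. Alagic and A. Russell. Uncertainty principles for compact groups. arXiv:math/0608702.

\bibitem{Bae} J. H. Bae. Quantum query complexity of the hyperoctahedral group. arXiv:2604.13554, 2026.

\bibitem{BMQ} J. Bavaresco, M. Murao and M. T. Quintino. Unitary channel discrimination beyond group structures: Advantages of sequential and indefinite-causal-order strategies. {\it J. Math. Phys.} 63, 042203, 2022. arXiv:2105.13369.

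\bibitem{BBCMW} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf. Quantum lower bounds by polynomials. {\it J. ACM} 48(4), 778--797, 2001.

\bibitem{BZ} D. Boneh and M. Zhandry. Quantum-secure message authentication codes. In {\it EUROCRYPT 2013}.

\bibitem{BCMP} O. Bucicovschi, D. Copeland, D. A. Meyer and J. Pommersheim. Distinguishing symmetric quantum oracles and quantum group multiplication. arXiv:1503.05548, 2015.

\bibitem{CHL} A. M. Childs, S.-H. Hung and T. Li. Quantum query complexity with matrix-vector products. arXiv:2102.11349, 2021.

\bibitem{CDP} G. Chiribella, G. M. D'Ariano and P. Perinotti. Memory effects in quantum channel discrimination. {\it Phys. Rev. Lett.} 101, 180501, 2008. arXiv:0803.3237.

\bibitem{CP} D. Copeland and J. Pommersheim. Quantum query complexity of symmetric oracle problems. {\it Quantum} 5, 403, 2021. arXiv:1812.09428.

\bibitem{CABGJ} S. Croke, E. Andersson, S. M. Barnett, C. R. Gilson and J. Jeffers. Maximum confidence quantum measurements. {\it Phys. Rev. Lett.} 96, 070401, 2006.

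\bibitem{DS} D. L. Donoho and P. B. Stark. Uncertainty principles and signal recovery. {\it SIAM J. Appl. Math.} 49(3), 906--931, 1989.

\bibitem{FGGS} E. Farhi, J. Goldstone, S. Gutmann and M. Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. {\it Phys. Rev. A} 60, 4331, 1999.

\bibitem{Hay} M. Hayashi. Indefinite causal order strategy does not improve the estimation of group action. arXiv:2501.09312, 2025.

\bibitem{Serre} J.-P. Serre. {\it Linear Representations of Finite Groups}. Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{SY} A. She and H. Yuen. Unitary property testing lower bounds by polynomials. In {\it ITCS 2023}.

\bibitem{SP} D. Slepian and H. O. Pollak. Prolate spheroidal wave functions, Fourier analysis and uncertainty, I. {\it Bell System Tech. J.} 40, 43--63, 1961.

\bibitem{Zha} M. Zhandry. Quantum oracle classification: the case of group structure. arXiv:1510.08352, 2015.

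\end{thebibliography}
\end{document}
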